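\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\F{{\mathbb F}}\def\PP{{\mathbb P}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\sD{{\mathscr D}}\def\sE{{\mathscr E}}\def\sO{{\mathscr O}}\def\sP{{\mathscr P}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Exceptional elliptic curves and low degree points]{Exceptional elliptic curves over totally real fields of degree at least $5$, and the optimal genus bound for primitive points}
\author{Claude}
\date{Autonomous unpublished manuscript}

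\begin{abstract}
Ishitsuka, Ito and Yoshikawa obtained their modularity theorem for totally real quintic fields by showing that, over quintic fields, only finitely many $j$-invariants have small Galois image at $3$, $5$ and $7$ simultaneously. We show that this finiteness holds in degree $d\ge5$ exactly for $d=5$ and $d=7$. In every other degree, except possibly $9$, it fails already over totally real fields. The tool for $d=7$ is a finiteness criterion for primitive points of any degree $d\geq5$, with the optimal genus bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a totally real field $F$. One calls $E$ \textit{modular} if it has the same $L$-function as a Hilbert newform of parallel weight $2$ over $F$. Modularity was proved for $[F:\Q]\le3$ in \cite{BCDT}, \cite{FLS}, \cite{DNS}, and for quartic fields without $\sqrt5$ in \cite{Box}. Ishitsuka--Ito--Yoshikawa \cite[Theorem 1.2]{IIY} proved it for quintic fields, outside a finite list of pairs $(F,j(E))$. A recent preprint of Le Hung \cite{LeHung} treats all totally real fields; see also \cite[Remark 1.1]{MPV}.

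The finite list of \cite{IIY} carries information which modularity does not imply, and it is this information that we sharpen. Let $B(p)$ and $C^+_{\mathrm s}(p)$ be a Borel subgroup and the normalizer of a split Cartan subgroup of $\GL_2(\F_p)$. Let $G(\mathrm{e7})\subset\GL_2(\F_7)$ be generated by $\left(\begin{smallmatrix}0&5\\3&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}5&0\\3&2\end{smallmatrix}\right)$. We call an elliptic curve over a number field \textit{exceptional} if its mod $3$, mod $5$ and mod $7$ Galois images are conjugate into
\[
B(3)\ \text{or}\ C^+_{\mathrm s}(3),\qquad B(5),\qquad B(7)\ \text{or}\ G(\mathrm{e7}),
\]
respectively. Suppose that $F$ is totally real, $\sqrt5\notin F$ and $F\cap\Q(\zeta_7)=\Q$. Then the lifting theorems of \cite{FLS}, \cite{Thorne}, \cite{Kal} cover every curve over $F$ which is not exceptional; see \cite[Section 2]{IIY}. Put
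\[
\sE_d=\{(F,j(E))\mid F\subset\C,\ [F:\Q]=d,\ E/F\text{ is exceptional}\},
\]
and let $\sE_d^{\mathrm{tr}}$ be the subset where $F$ is totally real. The list in \cite[Theorem 1.2]{IIY} is $\sE_5^{\mathrm{tr}}$, and its proof shows that $\sE_5$ is finite. Our main theorem gives the range of degrees in which this remains true.

\begin{thm}\label{Main}
Let $d\ge5$.
\begin{enumerate}
\item The set $\sE_d$ is finite if and only if $d\in\{5,7\}$.
\item If $d\notin\{5,7,9\}$, then $\sE_d^{\mathrm{tr}}$ is infinite. More precisely, $X_0(105)$ has infinitely many points whose residue field is totally real of degree $d$.
\end{enumerate}
\end{thm}

So, among the primes $d\ge5$, the list $\sE_d^{\mathrm{tr}}$ is finite exactly for $d\le7$. The case $d=6$ confirms a possibility raised in \cite[Remark 1.5]{IIY}.

For $d=7$ we need a stronger form of the finiteness criterion \cite[Theorem 1.3]{IIY}. Let $C$ be a curve over a number field $K$, always projective, smooth and geometrically integral. For a point $x\in C(\overline K)$ of degree $d$, let $D_x$ be the sum of its conjugates. We call $x$ \textit{primitive} if $K(x)/K$ has no proper intermediate field, which is automatic for prime $d$. We call $x$ \textit{rigid} if $h^0(D_x)=1$. Since $D_x$ is irreducible over $K$, a point which is not rigid is a fibre of a morphism $C\to\PP^1$ of degree $d$ over $K$. Put
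\[
G(d)=\begin{cases}d^2/4+1&\text{if $d$ is even},\\ (d^2-1)/4&\text{if $d$ is odd}.\end{cases}
\]

\begin{thm}\label{Primitive}
Let $d\ge5$.
\begin{enumerate}
\item Assume that $g(C)>G(d)$ and that $\Jac(C)$ contains no elliptic curve of positive rank over $K$. Then $C$ has only finitely many rigid primitive points of degree $d$. If, in addition, there is no morphism $C\to\PP^1$ of degree $d$ over $K$, then $C$ has only finitely many primitive points of degree $d$.
\item There is a curve over $\Q$ of genus $G(d)$ which has infinitely many rigid primitive points of degree $d$, and whose Jacobian contains no elliptic curve, even over $\overline\Q$.
\end{enumerate}
\end{thm}

For $d=5$, this replaces the hypothesis $g(C)\ge11$ of \cite[Theorem 1.3]{IIY} by $g(C)\ge7$. It also gives the extension to other degrees expected in \cite[Remark 3.5]{IIY}. With no assumption on the Jacobian or on the points, we prove the following.

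\begin{thm}\label{General}
Let $d\ge2$ and $g(C)>d(d-1)/2+1$. For all but finitely many points $x$ of degree $d$, the divisor $D_x$ is the pull-back of a divisor under a $K$-morphism of curves $C\to C'$ of degree at least $2$.
\end{thm}

The bound $d(d-1)/2+1$ goes back to Abramovich--Harris \cite[Theorem 2]{AH}, whose proof has a gap; see \cite[Remark 3.9]{IIY}. It is the genus of the examples of Debarre--Fahlaoui \cite{DF}. The closest earlier work known to us is that of Kadets--Vogt \cite{KV}. They take $d$ to be the least degree with infinitely many points, and obtain a bound asymptotic to $3d^2/4$. For $d=5$ they bring it down to $8$, apart from the Debarre--Fahlaoui curves. Khawaja--Siksek \cite{KS} study primitive points under stronger assumptions on the Mordell--Weil group. Our application needs curves of genus $19$ and $21$ with $d=7$, which lie below even the bound of Theorem \ref{General}, whereas $G(7)=12$.

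As in \cite{AH} and \cite{KV}, we combine a theorem of Faltings with Castelnuovo's method. For the translates of a principal theta divisor, this method and an analogue of Castelnuovo's lemma are due to Pareschi--Popa \cite{PP}. Our Lemmas \ref{Growth} and \ref{Translates} play the same roles for an arbitrary primitive family of divisors.

Section \ref{S:Strategy} reduces Theorem \ref{Main} to two statements on modular curves. Section \ref{S:Criteria} proves the genus bounds, and Section \ref{S:Examples} proves Theorem \ref{Primitive} (2). The modular curves are treated in Section \ref{S:Modular}, using equations derived in Appendix \ref{S:Calc}.

\begin{rem}
We do not claim any new case of modularity. We do not decide whether $\sE_9^{\mathrm{tr}}$ is finite. The optimality in Theorem \ref{Primitive} concerns rigid points: we do not assert that the curves in (2) have no morphism of degree $d$ to $\PP^1$. Like those of \cite{IIY}, our finiteness results are ineffective.
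\end{rem}

\section{Strategy of the proof}\label{S:Strategy}

An exceptional curve over $F$ gives a non-cuspidal $F$-point on one of the curves
\begin{equation}\label{Four}
X_0(105),\quad X(\mathrm{s3},\mathrm{b5},\mathrm{b7}),\quad X(\mathrm{b3},\mathrm{b5},\mathrm{e7}),\quad X(\mathrm{s3},\mathrm{b5},\mathrm{e7}),
\end{equation}
in the notation of \cite{IIY}. Conversely, a non-cuspidal $F$-point of $X_0(105)$ comes from an exceptional curve over $F$. We say that a function $f\in\Q(X_0(105))$ of degree $d$ \textit{has a real fibre} if $f^{-1}(t)$ consists of $d$ distinct real points for some $t\in\PP^1(\R)$.

\begin{prop}\label{Seven}
Each curve in \eqref{Four} has finitely many points of degree $7$.
\end{prop}

\begin{prop}\label{Functions}
For $d=6$ and for every $d\ge8$, there is a function $f\in\Q(X_0(105))$ of degree $d$. If $d\ne9$, it can be chosen to have a real fibre.
\end{prop}

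\begin{proof}[Proof of Theorem \ref{Main}, assuming these propositions]
The curves \eqref{Four} have no non-cuspidal $\Q$-points \cite[Lemma 2.1]{IIY}. So, for prime $d$, every element of $\sE_d$ comes from a point of degree exactly $d$. Hence $\sE_5$ is finite by \cite[Section 2]{IIY}, and $\sE_7$ is finite by Proposition \ref{Seven}.

For any other $d$, take $f$ as in Proposition \ref{Functions}. By Hilbert's irreducibility theorem, the $t\in\Q$ for which $f^{-1}(t)$ is a single closed point of degree $d$ are dense in $\PP^1(\R)$. The $t$ for which $f^{-1}(t)$ consists of $d$ distinct real points form an open set, which is non-empty if $d\ne9$. This gives infinitely many points of degree $d$, totally real if $d\neq9$. They have infinitely many $j$-invariants.
\end{proof}

\section{Finiteness criteria for low degree points}\label{S:Criteria}

\subsection{Families of divisors}\label{SS:Families}

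Fix an embedding $K\subset\C$. A \textit{family of degree $d\geq1$} on $C$ consists of an abelian variety $A\ne0$ over $K$ and a prime divisor $\sD\subset C\times A$ such that
\[
t\longmapsto L_t=\sO(\sD)|_{C\times\{t\}}
\]
is an injective map $A(\C)\to\Pic^d(C_\C)$. Then $\sD$ dominates both $C$ and $A$, and $[K(\sD):K(A)]=d$. We call the family \textit{primitive} if this extension has no proper intermediate field. We write $\sD_t\subset C$ for the fibre over $t\in A$, and $Z_p\subset A$ for the fibre over $p\in C$. The $Z_p$ are algebraically equivalent divisors.

\begin{lem}\label{Faltings}
Let $\mathscr X$ be an infinite set of rigid points of degree $d$. There is a family $(A,\sD)$ of degree $d$ such that, for infinitely many $t\in A(K)$, we have $\sD_t=D_x$ with $x\in\mathscr X$. If the points of $\mathscr X$ are primitive, the family is primitive.
\end{lem}

\begin{proof}
By rigidity, the classes $[D_x]$ form an infinite set of $K$-points of $\Pic^d_{C/K}$. Let $A$ be a positive-dimensional component of its Zariski closure. A subvariety of an abelian variety with dense $K$-points is a translate of an abelian subvariety \cite{Faltings}. So $A$ becomes an abelian variety once we choose an origin in $A(K)$.

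Let $U\subset A$ be the dense open set of classes which contain exactly one effective divisor, that divisor being reduced. These divisors form a finite \'etale covering $\sD_U\subset C\times U$ of $U$. It has a connected fibre $D_x$, so it is integral. Let $\sD$ be its closure. An intermediate field of $K(\sD)/K(A)$ gives an intermediate \'etale covering of $U$, and hence an intermediate field of $K(x)/K$ of the same degree.
\end{proof}

Let $(A,\sD)$ be any family of degree $d$. Fix $a\in A(\C)$ generic over $K$, and write
\[
\Gamma=\sD_a=\{p_1,\dots,p_d\},\qquad Z_i=Z_{p_i}.
\]
Each $p_i$ is a generic point of $C$ over $K$. In particular, $Z_i$ is reduced. Let $s(t)\in H^0(L_t)$ be the restriction of the canonical section of $\sO(\sD)$, and let $s_i(t)$ be its value at $p_i$. Thus $s_i$ is the canonical section of $\sO_A(Z_i)$.

For $k\ge0$ and $b\in A(\C)$, put $L_{k,b}=L_0^{k-1}\otimes L_b$. Then $L_{k,b}\otimes L_{l,c}\cong L_{k+l,b+c}$. We call $I\subset\{1,\dots,d\}$ \textit{$k$-independent} if the points $p_i$ with $i\in I$ impose independent conditions on $H^0(L_{k,b})$ for general $b$. Let $h_k$ be the largest size of such a set.

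Let $r_k$ be the general value of $h^0(L_{k,b})$. Since $L_{k,b}(-\Gamma)\cong L_{k-1,b-a}$, we have $h_k=r_k-r_{k-1}$. Also $r_0=0$, and $r_k=kd+1-g(C)$ for large $k$. Therefore
\begin{equation}\label{Genus}
g(C)=1+\sum_{k\ge1}(d-h_k).
\end{equation}
For $k\ge1$, a general $b$ is a sum of $k$ points outside $\bigcup Z_i$. Hence
\begin{equation}\label{NoZero}
L_{k,b}\text{ has a section with no zero on }\Gamma\qquad(k\ge1,\ b\text{ general}).
\end{equation}

\subsection{Proof of Theorem \ref{General}}

Suppose that infinitely many points of degree $d$ are not pull-backs. They are rigid, so Lemma \ref{Faltings} gives a family $(A,\sD)$. Since $\sD$ is flat over $C$, the map $p\mapsto Z_p$ is a non-constant $K$-morphism from $C$ to the Hilbert scheme of $A$. Let $\rho\colon C\to C'$ be the induced morphism to the normalization of the image. Then $\sD$ is the pull-back of a divisor on $C'\times A$, so its fibres $D_x$ are pull-backs under $\rho$. Hence $\deg\rho=1$. As the $p_i$ are generic, the $Z_i$ are distinct. They are reduced and numerically equivalent, so none contains another.

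Let $j\le\min(k,d)$, and choose $t_i\in Z_i\setminus Z_j$ for each $i<j$. For general $b$, multiply $s(t_1)\cdots s(t_{j-1})$ by a section of $L_{k-j+1,\,b-\sum t_i}$ as in \eqref{NoZero}. The product is a section of $L_{k,b}$ which vanishes at $p_1,\dots,p_{j-1}$ and not at $p_j$. Thus $h_k\ge\min(k,d)$. By \eqref{Genus}, $g(C)\le d(d-1)/2+1$, a contradiction. \qed

\subsection{Primitive families of dimension at least two}

In this subsection we prove the following bound.

\begin{prop}\label{Bound}
If $C$ carries a primitive family $(A,\sD)$ of degree $d\ge5$ with $\dim A\ge2$, then $g(C)\le G(d)$.
\end{prop}

We first reduce to the case where the $Z_i$ are irreducible. Let $K'$ be the algebraic closure of $K$ in $K(\sD)$. By primitivity, $K'=K$ or $K(\sD)=K'(A)$. The second case is impossible, because $g(C)\ge\dim A\ge2$ and an abelian variety cannot dominate such a curve. So the algebraic closure of $K(C)$ in $K(\sD)$ is the function field of a curve $\widetilde C$ over $K$, and $g(\widetilde C)\ge g(C)$.

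The closure $\widetilde\sD$ of the image of $\sD\dashrightarrow\widetilde C\times A$ is birational to $\sD$. The norm of $\sO(\widetilde\sD)|_{\widetilde C\times\{t\}}$ is $L_t$, so $(A,\widetilde\sD)$ is a primitive family of degree $d$ on $\widetilde C$. Its generic fibre over $\widetilde C$ is geometrically integral. We replace $C$ by $\widetilde C$, and \textit{assume from now on that each $Z_i$ is irreducible}.

The group $\Aut(\C/K(a))$ acts primitively on $\Gamma$. Moreover, $a$ is determined by $\Gamma$, so $K(p_1,\dots,p_d)$ has transcendence degree at least $2$ over $K$. Hence
\begin{equation}\label{Pair}
\text{some pair $(p_i,p_j)$ is a generic point of $C\times C$ over $K$.}
\end{equation}

\begin{lem}\label{Ample}
The divisors $Z_i$ are ample, and no two are linearly equivalent.
\end{lem}

\begin{proof}
Suppose that their common numerical class is not ample. Then there is a non-zero abelian subvariety of $A_\C$ which stabilizes every effective divisor in this class. It stabilizes $\sD$, contrary to the injectivity of $t\mapsto L_t$.

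The $K$-morphism $C\to\Pic_{A/K}$, $p\mapsto[Z_p]$, is non-constant, since otherwise $L_t$ would be constant by the seesaw principle. By \eqref{Pair}, it is non-constant on $\Gamma$. By primitivity, it is injective on $\Gamma$.
\end{proof}

Put $\sP_i=\sO_A(Z_i-Z_1)$, and trivialize $L_0$ along $\Gamma$. The line bundle $\sO(\sD)\otimes(L_0^{-1}\boxtimes\sO_A(-Z_1))$ is trivial on $C\times\{0\}$ and on $\{p_1\}\times A$. By the theorem of the cube, it is additive in the variable $A$. It therefore identifies the fibre of $L_{k,b}$ at $p_i$ with the fibre of $\sP_i$ at $b$, compatibly with products.

If $I$ is not $k$-independent, linear algebra over $\C(A)$ gives a \textit{$k$-relation on $I$}. By this we mean a non-zero tuple $(c_i)_{i\in I}$, with $c_i$ a rational section of $\sP_i^{-1}$, such that
\[
\sum_{i\in I}c_i(b)\,\sigma(p_i)=0\qquad\text{for general $b$ and all }\sigma\in H^0(L_{k,b}).
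\]
For $k\geq1$, at least two of the $c_i$ are non-zero, by \eqref{NoZero}. By Lemma \ref{Ample},
\begin{equation}\label{NonZero}
\dv(c_i/c_j)\ne0\qquad\text{whenever } i\ne j\text{ and }c_i,c_j\ne0,
\end{equation}
because this divisor is linearly equivalent to $Z_j-Z_i$.

\begin{lem}\label{Growth}
Let $k\ge1$, and let $I$ be a $k$-independent set of size $h_k$. Every set obtained by adding at most two elements to $I$ is $(k+1)$-independent. In particular, $h_{k+1}\ge\min(d,h_k+2)$.
\end{lem}

\begin{proof}
Multiplication by a general $s(t)$ shows that $I$ is $(k+1)$-independent. Consider a larger set $J\sqcup\{n\}$, where $J\supset I$ has at most $h_k+1$ elements. Suppose that it carries a $(k+1)$-relation $(c_i)$. Let $t$ be a point of $Z_n$ lying on no other $Z_i$. Applying the relation to the sections $s(t)\sigma$, we get
\[
\sum_{i\in J}c_i(b+t)\,s_i(t)\,\sigma(p_i)=0\qquad\text{for general $b$ and all }\sigma\in H^0(L_{k,b}).
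\]
The coefficients are not all zero, so $J\ne I$. Thus $J$ has $h_k+1$ elements, and it carries a $k$-relation $(e_i)$ which is unique up to a common factor. Choose $i\ne j$ with $e_i,e_j\ne0$. By uniqueness, $c_i,c_j\neq0$ and
\[
\frac{e_i}{e_j}(b)=\frac{s_i(t)}{s_j(t)}\cdot\frac{c_i}{c_j}(b+t).
\]
So $\dv(c_i/c_j)$ is the translate of $\dv(e_i/e_j)$ by $t$, for every $t$ in a dense open subset of $Z_n$. It follows that $Z_n$ lies in a coset of the stabilizer of $\dv(e_i/e_j)$. By \eqref{NonZero}, this stabilizer is a proper algebraic subgroup of $A$. Hence $Z_n$ is a translate of an abelian subvariety. This is impossible, since $Z_n$ is ample and $\dim A\ge2$.
\end{proof}

\begin{lem}\label{Translates}
If $h_2\le3$, then $\dim A=2$ and the $Z_i$ are translates of each other.
\end{lem}

\begin{proof}
By \eqref{NoZero} and Lemma \ref{Growth}, we have $h_1=1$, and every set of three elements is $2$-independent. So $\{1,2,3,4\}$ carries a $2$-relation with all $c_i\ne0$. Applied to $s(t)s(u)$, it reads
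\[
\sum_{i=1}^4c_i(t+u)\,s_i(t)\,s_i(u)=0.
\]
We have $Z_1+Z_2=A$ by ampleness, so this identity can be restricted to $Z_1\times Z_2$. With $\gamma=c_3/c_4$, we obtain
\begin{equation}\label{Gamma}
\gamma(t+u)=-\frac{s_4(t)\,s_4(u)}{s_3(t)\,s_3(u)}\qquad\text{for general }(t,u)\in Z_1\times Z_2.
\end{equation}
Let $Y$ be a component of $\dv\gamma$, which exists by \eqref{NonZero}. Let $N$ be the intersection of the zero divisor and the polar divisor of $\gamma$.

Fix a general $t\in Z_1$. Suppose that $u\in Z_2\setminus(Z_3\cup Z_4)$ and $t+u\notin N$. By \eqref{Gamma} and continuity along $Z_2$, the section $\gamma$ has neither a zero nor a pole at $t+u$. This shows that
\[
Z_2\cap(Y-t)\ \subset\ \bigl(Z_2\cap(Z_3\cup Z_4)\bigr)\cup(N-t).
\]
The left side is non-empty because $Z_2$ is ample, and its components have codimension at most $2$ in $A$. The right side has codimension at least $2$. So the two sides share a component of codimension $2$. Hence there is an irreducible $S$ of codimension $2$ such that one of the following holds:
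\begin{itemize}
\item $S$ is a component of $Z_2\cap(Z_3\cup Z_4)$, and $S+t\subset Y$;
\item $S$ is a component of $N$, and $S-t\subset Z_2$.
\end{itemize}
These are finitely many closed conditions on $t$, and $Z_1$ is irreducible. So one of them holds, with a fixed $S$, for all $t\in Z_1$. Then either $Y=z+Z_1$ for all $z\in S$, or $Z_2=z-Z_1$ for all $z\in S$. An ample divisor has finite stabilizer. Thus $S$ is a point and $\dim A=2$.

The same argument applies with $Z_1$ and $Z_2$ interchanged, and with the same $Y$. We conclude that either $Z_2$ is a translate of $-Z_1$, or both $Z_1$ and $Z_2$ are translates of $Y$. The numbering was arbitrary, so every $Z_i$ is a translate of $Z_1$ or of $-Z_1$. The relation ``$Z_i$ is a translate of $Z_j$'' therefore has at most two classes on $\Gamma$. By primitivity, it has only one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Bound}]
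Lemma \ref{Growth} gives $h_k\ge\min(d,2k-1)$. By \eqref{Genus},
\[
g(C)\le1+\sum_{k\ge1}\max(0,d-2k+1)=1+\lfloor d^2/4\rfloor,
\]
and the inequality is strict if $h_2\ge4$. It remains to treat the case where $d$ is odd and $h_2=3$.

By Lemma \ref{Translates} and \eqref{Pair}, $A$ is a surface and almost all $Z_p$ are translates of one irreducible ample curve $Z$. The stabilizer of $Z$ stabilizes $\sD$, so it is trivial. Hence $Z_p=Z+\varphi(p)$ for a morphism $\varphi\colon C_\C\to A_\C$. This morphism is birational onto its image $C_0$. Otherwise we would have $Z_{p_1}=Z_p$ for some $p\ne p_1$, and then $p\in\Gamma$, contrary to Lemma \ref{Ample}.

Since $\sD_t=\varphi^{-1}(t-Z)$, we have $C_0\cdot Z=d$. Adjunction and the Hodge index theorem give
\[
g(C)\le1+\tfrac12C_0^2,\qquad C_0^2\cdot Z^2\le d^2.
\]
If $Z^2\ge4$, then $g(C)\le1+d^2/8\le G(d)$. Otherwise $Z^2=2$, and $\delta=d^2-2C_0^2$ is non-negative and congruent to $1$ modulo $4$.

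Suppose that $\delta=1$. Then $e=C_0-\frac{d-1}2Z$ satisfies $e^2=0$ and $e\cdot Z=1$, so it is the class of an elliptic curve $E\subset A_\C$. The curve $Z$ maps birationally onto $A_\C/E$. It is then a translate of an elliptic curve, which contradicts $Z^2=2$. Hence $\delta\ge5$, and $g(C)\le1+(d^2-5)/4=G(d)$.
\end{proof}

\subsection{Proof of Theorem \ref{Primitive} (1)}

Suppose that there are infinitely many rigid primitive points of degree $d$. Lemma \ref{Faltings} gives a primitive family with $A(K)$ infinite, where $A$ is isomorphic to an abelian subvariety of $\Jac(C)$. The assumption on $\Jac(C)$ forces $\dim A\ge2$. Then $g(C)\le G(d)$ by Proposition \ref{Bound}, a contradiction. If there is no morphism $C\to\PP^1$ of degree $d$ over $K$, every point of degree $d$ is rigid. \qed

\section{Curves on an abelian surface and the optimality of the bound}\label{S:Examples}

We prove Theorem \ref{Primitive} (2). Let $Z$ be the genus $2$ curve $X_0(67)/w_{67}$, embedded in its Jacobian $A$ by means of the cusp. The Hecke operators give an action of $\sO=\Z[\epsilon]$ on $A$ over $\Q$, where $\epsilon=(1+\sqrt5)/2$, and $A(\Q)$ has rank $2$; see \cite{FLSSSW}. The surface $A$ is geometrically simple by \cite{Ribet}.

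The principal polarization attaches to each $\alpha\in\sO$ a N\'eron--Severi class $M_\alpha$ with
\[
M_\alpha^2=2\,\mathrm N(\alpha),\qquad M_\alpha\cdot Z=\mathrm{Tr}(\alpha).
\]
It is ample if $\alpha$ is totally positive. It is an integral combination of $M_1=Z$ and $M_{\epsilon^2}=\epsilon^*Z$, so it is represented by a line bundle over $\Q$. Let $M$ be such a bundle for
\[
\alpha=d/2\quad(d\text{ even}),\qquad\alpha=(d+\sqrt5)/2\quad(d\text{ odd}).
\]
Then $M\cdot Z=d$ and $M^2=2G(d)-2\ge10$. Since $A$ contains no elliptic curve, $M$ is very ample by Reider's theorem \cite{Reider}. The smooth members of $|M|$ have genus $G(d)$.

As $C$ varies in $|M|$, the monodromy group of the $d$ points of $C\cap(-Z)$ is $S_d$ \cite[Chapter III, Section 1]{ACGH}. The $\ell$-adic monodromy group of the vanishing cohomology of $C$ is open in the symplectic group \cite[Th\'eor\`eme 4.4.1]{Deligne}. By Hilbert's irreducibility theorem and its $\ell$-adic form \cite[Section 10.6]{Serre}, there is a smooth $C\in|M|$ over $\Q$ with the following two properties.
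\begin{itemize}
\item The scheme $C\cap(-Z)$ is reduced, with Galois group $S_d$.
\item The complement of $A$ in $\Jac(C)$, up to isogeny, is geometrically simple.
\end{itemize}
This complement has dimension $G(d)-2\ge4$. So $\Jac(C)$ contains no elliptic curve over $\overline\Q$.

Choose finitely many primes of good reduction, at which $C\cap(-Z)$ stays reduced, and whose Frobenius elements realize all the cycle types of $S_d$. The points $t\in A(\Q)$ which reduce to $0$ at all these primes form an infinite group. For each such $t$, the scheme $C\cap(t-Z)$ has the same reductions as $C\cap(-Z)$. Its Galois group meets every conjugacy class of $S_d$, so it is $S_d$. Thus $C\cap(t-Z)$ is a primitive point of degree $d$. We obtain infinitely many points in this way, because $\Pic^0(A)\to\Pic^0(C)$ has finite kernel.

Finally, put $\Theta=t-Z$. Since $d\ge5$, the number $\alpha-1$ is totally positive. So $C-\Theta$ is ample, and $H^1(A,\sO_A(\Theta-C))=0$. Therefore $h^0(C,\sO_C(\Theta))=h^0(A,\sO_A(\Theta))=1$, and these points are rigid. \qed

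\section{Applications to modular curves}\label{S:Modular}

\subsection{Proof of Proposition \ref{Seven}}

Consider the curves
\[
X_0(105),\qquad X(\mathrm{s3},\mathrm{b5},\mathrm{b7}),\qquad X(\mathrm{b3},\mathrm{b5},\mathrm{ns7})/w_3.
\]
The following facts are proved in \cite[Lemmas 5.3, 5.4, 5.6--5.9 and Remark 1.6]{IIY}.
\begin{itemize}
\item Their genera are $13$, $21$ and $19$.
\item Their Jacobians contain no elliptic curve of positive rank over $\Q$.
\item Each has an involution such that every morphism to $\PP^1$ of degree less than $8$ factors through the quotient. So none has such a morphism of degree $7$.
\end{itemize}
Since $G(7)=12$, Theorem \ref{Primitive} (1) shows that each of them has finitely many points of degree $7$.

The curve $X(\mathrm{b3},\mathrm{b5},\mathrm{e7})$ maps to the third curve with degree $4$ over $\Q$, and this map sends points of degree $7$ to points of degree $7$. The curve $X(\mathrm{s3},\mathrm{b5},\mathrm{e7})$ has geometric gonality at least $15$ \cite[Section 5.1]{IIY}. By the theorem of Abramovich and Frey \cite[Theorem 3.2]{IIY}, a curve of gonality greater than $2d$ has finitely many points of degree $d$. \qed

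\subsection{Proof of Proposition \ref{Functions}}

Put $X=X_0(105)$ and $Y=X/w_{35}$. The genus of $Y$ is $3$. The following lemma is proved in Appendix \ref{S:Calc}.

\begin{lem}\label{Equations}
We have $\Q(Y)=\Q(x,ab,ac)$ and $\Q(X)=\Q(Y)(y)$, where
\[
a^2=x^2-x-1,\quad b^2=x^2-x-5,\quad c^2=x^2+3x+3,\quad y^2=x^4-2x^2-4x+5.
\]
\end{lem}

We have $a^2-b^2=4$ and $x+1=(c^2-a^2)/(a^2-b^2)$. So $(a:b:c)$ identifies $Y$ with the plane quartic
\[
a^4+b^4+c^4-a^2b^2-5a^2c^2+3b^2c^2=0.
\]
The points of $Y$ above $x=\infty$ are
\[
P_1=(1:1:1),\quad P_2=(1:1:-1),\quad P_3=(1:-1:1),\quad P_4=(1:-1:-1).
\]
Let $P_i^\pm\in X(\Q)$ be the point above $P_i$ where $y/x^2=\pm1$. At any other real point of $Y$ we have $c^2>0$, hence $b^2\ge0$, hence $x<-1$ or $x>2$. There $y^2=(x^2-1)^2-4(x-1)$ is positive. So \textit{every real point of $Y$ has two distinct real preimages in $X$}.

Put $m=a+2b+c$. On the line $m=0$, with $c=1$, the quartic becomes
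\[
(b+1)(13b^3+15b^2-9b-3).
\]
The cubic factor has no rational root, and it takes the values $-29,8,-3,16$ at $b=-2,-1,0,1$. So this line cuts out $P_3+\Delta$, where $\Delta$ is a totally real point of degree $3$. The line $a=b$ cuts out $2P_1+2P_2$.

We now construct functions on $X$ with a real fibre.

\smallskip\noindent\textit{Degrees $6$ and $8$.}
The function $(a-c)/m$ has polar divisor $\Delta$ on $Y$, so it has six simple real poles on $X$. The function $x$ has the eight simple poles $P_i^\pm$.

\smallskip\noindent\textit{Degree $10$.}
The divisor $\Delta+P_1+P_2\sim K_Y-P_3+P_1+P_2$ on $Y$ has no base point. Indeed, by Riemann--Roch, a base point $P$ would give $P_1+P_2\sim P_3+P$, and $Y$ is not hyperelliptic. So it is the polar divisor of a function over $\Q$, which has ten simple real poles on $X$.

\smallskip\noindent\textit{Degree $11$.}
Take
\[
f=\frac{y-x^2}{(a-b)m}.
\]
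The denominator is a function on $Y$ with divisor $\Delta-P_3-2P_4$. It equals $4m/(a+b)$, so its values at $P_1$ and $P_2$ are $8$ and $4$. The only poles of the numerator are the $P_i^-$, where it is asymptotic to $-2x^2$. Its zeros satisfy the irreducible equation $2x^2+4x-5=0$, so none lies above $\Delta$.

Hence $f$ has seven simple real poles, namely $P_3^-$ and the six points above $\Delta$. It also has double poles at $P_1^-$ and $P_2^-$, where it is asymptotic to $-x^2/4$ and $-x^2/2$. Both leading coefficients are negative. So $f^{-1}(t)$ consists of eleven real points for $t\ll0$.

\smallskip\noindent\textit{Degrees $13$ and $15$.}
Put $e=(x^2+ab+ac+bc)/4$. Then $e/x^2$ is $1$ at $P_1$ and $0$ at the other $P_i$. Let $n$ be a large integer, and consider
\[
\frac{y-x^2+e}{x-n}\qquad\text{and}\qquad\frac{y-e}{x-n}.
\]
Both have simple poles at the eight real points above $x=n$. Their remaining poles are simple and lie among the $P_i^\pm$. The first function has five of them, and the second has seven.

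\smallskip\noindent\textit{The other degrees $d\ge12$.}
Let $f_1,f_2$ have real fibres. We can choose $t_1,t_2\in\Q$ such that $f_1^{-1}(t_1)$ and $f_2^{-1}(t_2)$ are disjoint, reduced and real. Then $(f_1-t_1)^{-1}+(f_2-t_2)^{-1}$ has degree $\deg f_1+\deg f_2$ and has a real fibre. Every $d\ge10$ is obtained from one of $6,8,10,11,13,15$ by adding a non-negative multiple of $6$.

\smallskip
It remains to give a function of degree $9$. Take $f=2y-x^2-x+ab-ac-bc$. Near a point above $(1:\varepsilon:\varepsilon')$ we have, up to bounded terms,
\[
ab=\varepsilon(x^2-x),\quad ac=\varepsilon'(x^2+x),\quad bc=\varepsilon\varepsilon'(x^2+x),\quad y=\pm x^2.
\]
Hence
\[
f=(\pm2-1+\varepsilon-\varepsilon'-\varepsilon\varepsilon')\,x^2-(1+\varepsilon)(1+\varepsilon')\,x+O(1).
\]
The number $-1+\varepsilon-\varepsilon'-\varepsilon\varepsilon'$ is always $2$ or $-2$. So $f$ has a double pole at exactly one point above each $P_i$. At the other point it has a simple pole if $i=1$, and no pole otherwise. Thus $\deg f=9$. \qed

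\appendix

\section{Methods of calculation}\label{S:Calc}

We prove Lemma \ref{Equations} by a calculation which can be done by hand. We claim no novelty for the equations; see \cite[Section 3.3]{Box} for a model of $Y$.

Let $W=\langle w_3,w_5,w_7\rangle$. By \cite[Appendix A.3]{IIY}, the eigenspaces of $W$ on $S_2(\Gamma_0(105))$ have the following dimensions.
\[
\begin{array}{c|cccccccc}
(w_3,w_5,w_7)&{+}{+}{+}&{+}{+}{-}&{+}{-}{+}&{+}{-}{-}&{-}{+}{+}&{-}{+}{-}&{-}{-}{+}&{-}{-}{-}\\ \hline
\dim&0&3&3&1&1&1&3&1
\end{array}
\]
So $X/W$ has genus $0$. The group $W$ permutes the eight rational cusps simply transitively. Let $x=q^{-1}+O(q)$ generate $\Q(X/W)$.

The quotients of $X$ by $w_5,w_{105},w_{21},w_{35}$ have genera $5,5,5,3$, and the quotients by the other three involutions have genus $7$. By Riemann--Hurwitz, only the first four have fixed points. These lie above the roots of monic polynomials $R_5,R_{105},R_{21},R_{35}\in\Q[x]$ of degrees $2,2,2,4$. Let $a,b,c,y$ be their square roots. Since $x=\infty$ splits completely, the quadratic extension of $\Q(x)$ attached to a character $\chi\neq1$ of $W$ is generated by the square root of $\prod_{\chi(w_n)=-1}R_n$. Hence $\Q(Y)=\Q(x,ab,ac)$ and $\Q(X)=\Q(Y)(y)$.

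It remains to find the $R_n$. Let $f_N$ be the newform with rational coefficients of level $N=15,21,35,105$. The four one-dimensional eigenspaces are spanned by
\begin{align*}
g_1=f_{15}(q)-7f_{15}(q^7)&=q-q^2-q^3-q^4+q^5+q^6+O(q^7),\\
g_2=f_{21}(q)+5f_{21}(q^5)&=q-q^2+q^3-q^4+3q^5-q^6+O(q^7),\\
g_3=f_{105}(q)&=q+q^2+q^3-q^4+q^5+q^6+O(q^7),\\
g_4=f_{35}(q)-3f_{35}(q^3)&=q-2q^3-2q^4-q^5+O(q^7).
\end{align*}
Their signs are ${+}{-}{-}$, ${-}{+}{+}$, ${-}{-}{-}$ and ${-}{+}{-}$. So they correspond to the differentials $dx/(ac)$, $dx/(bc)$, $dx/(ab)$ and $dx/y$ on the four quotients of genus one. Put $\xi=-q\,dx/dq$. Comparing leading terms, we get $ac=\xi/g_1$, $bc=\xi/g_2$, $ab=\xi/g_3$ and $y=\xi/g_4$. Therefore
\begin{align*}
q^2R_5&=q^2\xi g_2/(g_1g_3)=q\xi\,\bigl(1-q+2q^2+2q^3+8q^5+O(q^6)\bigr),\\
q^2R_{105}&=q^2\xi g_1/(g_2g_3)=q\xi\,\bigl(1-q-2q^2+2q^3-4q^4+O(q^6)\bigr),\\
q^2R_{21}&=q^2\xi g_3/(g_1g_2)=q\xi\,\bigl(1+3q+6q^2+O(q^3)\bigr).
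\end{align*}
The difference $R_5-R_{105}=q\xi\,(4+4q^2+8q^3+O(q^4))$ is a polynomial in $x$ with no pole, so it equals $4$. This gives $q\xi=1-q^2-2q^3+O(q^4)$, that is,
\[
x=q^{-1}+q+q^2+\lambda q^3+O(q^4)
\]
for some $\lambda$. The coefficients up to $q^2$ in the three identities now give
\[
R_5=x^2-x-1,\qquad R_{105}=x^2-x-5,\qquad R_{21}=x^2+3x+3.
\]
The coefficient of $q^4$ in the first identity gives $2\lambda=-3\lambda$, so $\lambda=0$. Finally,
\[
q^4R_{35}=(q^2\xi/g_4)^2=1+2q^2+7q^4+O(q^5),
\]
which gives $R_{35}=x^4-2x^2-4x+5$. \qed

\end{document}
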